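\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\UNC}{\mathit{UNC}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\smallskip\noindent\emph{Claim #1.}}

\title{Which systems of congruences can open sets satisfy?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B45; Secondary 03D35, 03E15}
\keywords{Congruences, free groups, Wang tiles, undecidability}

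\begin{document}

\begin{abstract}
A system of congruences asks for disjoint sets such that prescribed unions of them are congruent. Dougherty gave a sufficient condition for such a system to be satisfiable by open sets with dense union in every space on which a free group acts suitably. He asked whether satisfiability can be characterized, or decided, in this or any of eleven related settings.

We replace the sufficient condition by a necessary and sufficient one, and we prove that satisfiability is undecidable in all twelve settings, including that of open subsets of the sphere under arbitrary isometries. We also show that the sphere has $r$ nonempty disjoint open subsets for which any two unions of equally many are congruent if and only if $r\le5$. When only unions of two sets are compared, six sets are possible and twenty are not.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we are handed a list of congruences between unions of some unknown sets. Is there a procedure for telling whether the sphere has disjoint open subsets which satisfy the list? What if the list asks for six nonempty sets such that any two unions of equally many of them are congruent?

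Both questions come from Dougherty \cite{Dopen}. We will see that there is no such procedure, and that the six sets do not exist. The first answer is in contrast with what happens for partitions of the sphere into wilder pieces. Robinson \cite{Rob} determined the systems which can be realized using rotations and arbitrary pieces, and Dougherty \cite{DBaire} did the same for nonmeager pieces with the property of Baire; see also Conley, Marks, and Unger \cite{CMU}. Those criteria can be checked mechanically. As far as we know, the questions about open sets have remained where \cite{Dopen} left them.

We use the terminology of that paper. Write $A_L=\bigcup_{k\in L}A_k$. A \emph{system} $\Sigma$ on variables $A_1,\dots,A_r$ is a list of formal congruences $A_{L_i}\cong A_{R_i}$, $i\le m$. Subsets $A_k$ of a space acted on by a group \emph{satisfy} $\Sigma$ if they are pairwise disjoint and there are group elements $g_i$, the \emph{witnesses}, with $g_i(A_{L_i})=A_{R_i}$. They do so \emph{nontrivially} if they are not all empty. A \emph{suitable space} is a complete separable metric space with an action by homeomorphisms of a countable nonabelian free group, the action being free on a comeager set.

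A free group $F$ with a fixed basis is viewed as a tree, with an edge from $h$ to $fh$ for each generator $f$. Right translations are automorphisms of this tree. For $g\ne1$, a finite set $P\subseteq F$ falls into maximal runs $h,gh,\dots,g^kh$. It is \emph{prime} if the sizes of these runs have no common factor whenever $g$ is a generator, and \emph{strongly prime} if this holds for all $g\ne1$. The general existence theorem of \cite{Dopen} is the following.

\begin{theorem}[{\cite[Theorem 4.3]{Dopen}}]\label{old}
If $\Sigma$ is satisfied by nonempty finite subsets of a free group whose union is connected and prime, then in every suitable space it is satisfied by nonempty open sets with dense union.
\end{theorem}

The hypothesis and the conclusion are called PFG and DPS. They are two of twelve satisfiability properties listed in \cite[\S6]{Dopen}. Nine of these are named by combining O, F, or D (open sets, finite sets, open sets with dense union) with SF, SI, or PS (the sphere with a free group of rotations, the sphere with all isometries, every suitable space). The others are PFG, FFG (finite subsets of a free group), and a variant FFQ for coset spaces. The strongest of the twelve is PFG and the weakest is OSI. The main question left open in \cite{Dopen} is whether any of them can be explicitly characterized, and in particular whether any is decidable.

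In section 3 we find the exact hypothesis for Theorem \ref{old} (Theorem \ref{criterion}). It is strictly weaker than PFG, and it does not follow from strong primality, which was proposed in \cite{Dopen} as a possible hypothesis. In section 4 we show that every property between PFG and OSI is undecidable (Theorem \ref{undec}). Section 5 treats the question about six sets (Theorem \ref{sphere}), and section 6 decides the five converse implications left open in \cite[\S6]{Dopen}.

Two further results of Dougherty will be used repeatedly.
\begin{itemize}
\item[(D1)] If open subsets of $S^2$ satisfy a system nontrivially, then so do some finite subsets, with the same witnesses. Conversely, finite sets can be replaced by unions of small disks \cite[Proposition 6.1 and its proof]{Dopen}.
\item[(D2)] If disjoint finite subsets of a free group satisfy $A\cong B$ and $A\cup B\cong B\cup C$, then $\sigma(A)=B$ and $\sigma(B)=C$ for some group element $\sigma$ \cite[Proposition 5.4]{Dopen}.
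\end{itemize}
Since free groups are torsion-free, at most one element carries a given nonempty finite subset onto another.

\section{Basic restrictions}

We begin with a suitable space in which open sets have very little freedom. Let $F$ be free of rank two, and let it act on the Hilbert cube $Q=[0,1]^F$ by shifting coordinates. This space is locally connected, and product measure is invariant and positive on nonempty open sets. The action is also \emph{mixing}: if $U$ and $U'$ are nonempty and open, then $h(U)$ meets $U'$ for all but finitely many $h\in F$.

Suppose that subsets $B_k$ of a free group satisfy $\Sigma$ with witnesses $g_i$. Say that $h$ and $g_ih$ are \emph{linked} if $h\in B_{L_i}$. The connected components of $\bigcup_kB_k$ under links will be called \emph{clusters}. The traces of the sets $B_k$ on any one cluster satisfy $\Sigma$ with the same witnesses.

\begin{lemma}\label{cube}
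Suppose that open sets $A_k\subseteq Q$, at least two of them nonempty, satisfy $\Sigma$. Then for each $x\in Q$ the sets $\{h\in F:hx\in A_k\}$ satisfy $\Sigma$ with the same witnesses, and all of their clusters are finite.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second it is enough to consider the cluster of $1$, with $x$ in a component $C$ of some $A_k$. A witness carries the components of one side of its congruence to components of the other. So $h(C)$ is a component of one of the sets for each $h$ in the cluster. These components have the same positive measure, and hence there are only finitely many of them. Finally, no $h\ne1$ preserves $C$, because $h^n(C)$ meets all of the nonempty sets $A_k$ when $n$ is large.
\end{proof}

\begin{corollary}\label{ops}
The properties OPS, FPS, and FFG are equivalent.
\end{corollary}

\begin{proof}
By \cite[Propositions 4.1 and 4.2]{Dopen}, FFG and FPS are equivalent and imply OPS. Conversely, take open sets satisfying $\Sigma$ in $Q$. If only one is nonempty, it can be replaced by a point. Otherwise, for each nonempty $A_k$, Lemma \ref{cube} gives finite sets satisfying $\Sigma$ of which the $k$'th is nonempty. The witnesses do not depend on $k$, so we can take the union of disjoint right translates of these solutions.
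\end{proof}

On the sphere we will use invariant quadratic forms, through the following observation.

\begin{lemma}\label{quad}
A real- or complex-valued quadratic form $q$ on $\R^n$ which vanishes at every $0$--$1$ vector having at most two zeros is identically zero.
\end{lemma}

\begin{proof}
Let $e_i$ be the basis vectors and $e$ their sum. For $i\ne j$, the coefficient of $y_iy_j$ is $q(e)-q(e-e_i)-q(e-e_j)+q(e-e_i-e_j)=0$. The coefficient of $y_i^2$ is then $q(e)-q(e-e_i)=0$.
\end{proof}

Call a subgroup of $O(3)$ \emph{small} if it is finite or preserves a line through the origin. We recall some consequences of the classification of closed subgroups of $O(3)$. Every virtually solvable subgroup is small. A finite subgroup which preserves no line consists of symmetries of a cube or an icosahedron, and so has order at most $120$. The real irreducible representations of a closed small group have dimension at most $5$. Dimension $5$ occurs only for the icosahedral rotation group $I$ and for $I\times\{\pm1\}$.

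We also need Breuillard's strong Tits alternative (\cite[Theorem 1.1]{Br}; the case used here is also proved in \cite{Br2}). It says that there is an absolute constant $N$ such that, if a finite subset of $SL_2(\C)$ generates a group which is not virtually solvable, then two words of length at most $N$ in its elements and their inverses freely generate a free group. The next lemma is a version for $S^2$ of the uniform nonamenability deduced in \cite{Br}.

\begin{lemma}\label{almost}
There is $\eps>0$ with the following property. If $P\subseteq S^2$ is finite and nonempty, $S\subseteq O(3)$ is finite, and $|g(P)\setminus P|\le\eps|P|$ for all $g\in S$, then $S$ generates a small group.
\end{lemma}

\begin{proof}
Take $\eps=1/(5N)$, and suppose the group is not small. For each $g\in S$, lift whichever of $\pm g$ is a rotation to $SU(2)$. Apply Breuillard's theorem and square the two resulting words. This gives two rotations, of length at most $2N$ as words in $S$, which freely generate a free group. Join each $x\in S^2$ to its images under these two rotations. At least $(2-4N\eps)|P|>|P|$ edges have both ends in $P$. On the other hand, point stabilizers in a free group of rotations are abelian and hence cyclic. So each component of the graph has at most one cycle, and $P$ spans at most $|P|$ edges.
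\end{proof}

\section{Open sets with dense union}

Lemma \ref{cube} shows that DPS requires a tiling of a free group by finite solutions of $\Sigma$. What is needed in addition is that the tiling can be prescribed independently at distant places.

\begin{definition}
Let $F$ be a nontrivial free group with a finite basis, and let $g_1,\dots,g_m\in F$ have length at most $M$. Suppose we are given a finite set $S$ of \emph{states}, a surjection $\kappa\colon S\to\{1,\dots,r\}$, and a relation $E_f\subseteq S\times S$ for each generator $f$. A labeling $\lambda$ of a subtree of $F$ by states is \emph{admissible} if $(\lambda(h),\lambda(fh))\in E_f$ on each of its edges. These data form a \emph{primitive scheme} for $\Sigma$ if:
\begin{enumerate}
\item for every admissible labeling of $F$, the sets $\{h:\kappa(\lambda(h))=k\}$ satisfy $\Sigma$ with witnesses $g_i$;
\item there is $\ell\ge1$ such that any assignment of states to the two ends of any path of length $\ell$ extends to an admissible labeling of the path;
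\item each state is the label of $1$ in some admissible labeling of $F$ for which all clusters coming within distance $M$ of $1$ are finite.
\end{enumerate}
\end{definition}

For $F=\Z$, condition (2) says that the transition matrix is primitive. By (2), an admissible labeling can always be extended across another edge. Hence (1) can be checked on finitely many paths, and (3) is certified by labelings of a finite ball. The systems which have a primitive scheme can therefore be effectively enumerated.

\begin{theorem}\label{criterion}
For any system $\Sigma$, the following are equivalent:
\begin{itemize}
\item[(I)] In every suitable space, $\Sigma$ is satisfied by nonempty open sets with dense union.
\item[(II)] In the Hilbert cube $Q$, $\Sigma$ is satisfied by nonempty open sets with dense union.
\item[(III)] $\Sigma$ has a primitive scheme.
\end{itemize}
\end{theorem}

Condition (2) is modeled on Bernshteyn's criterion for a local labeling problem on a tree to have Baire measurable solutions, and the nested finite sets in the proof are the usual `toast'; see \cite[\S6]{BCG} for both. By itself, that method gives congruences only up to meager sets. Condition (3) is what makes them exact.

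\begin{proof}
Clearly (I) implies (II). Assume (II). If $r=1$, one state and identity witnesses will do, so let $r\ge2$. The points whose orbits lie in $\bigcup_kA_k$ form an invariant comeager set $Q_0$. Let $M$ bound the lengths of the witnesses. The state $s(x)$ of $x\in Q_0$ is the function which assigns to each word $h$ of length at most $M$ the index $k$ with $hx\in A_k$. Let $S$ be the set of states which occur, and put $\kappa(s)=s(1)$ and $E_f=\{(s(x),s(fx)):x\in Q_0\}$.

For an admissible labeling, induction on the length of $g$ gives $\lambda(h)(g)=\kappa(\lambda(gh))$ when $g$ has length at most $M$. Each state has $s(1)\in L_i$ if and only if $s(g_i)\in R_i$, so (1) holds. Having a given state is an open condition, so mixing gives (2). Lemma \ref{cube}, applied to the labelings $h\mapsto s(hx)$, gives (3).

Now assume (III). Write $N_d(T)$ for the set of vertices within distance $d$ of $T$.

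\claim1 Admissible labelings of finitely many finite subtrees $T_1,\dots,T_k$, at distances greater than $2\ell$ from each other, have a common admissible extension to $F$.

For $j>1$, let $p_j$ be the path of length $\ell$ leading from $T_j$ toward $T_1$. The trees $T_1$ and $T_j\cup p_j$ are disjoint. Extend the labeling outward from $T_1$ one edge at a time, and on reaching the free end of $p_j$ use (2) to label all of $p_j$. This proves the claim.

\claim2 There is $D$ such that every admissible labeling of a finite subtree $T$ has an admissible extension to $N_D(T)$ with the following property: in any further admissible extension to $F$, all clusters meeting $T$ lie in $N_D(T)$.

For each state $s$ fix a labeling $\lambda_s$ as in (3), and choose $D$ so that the clusters mentioned there lie in $N_D(1)$. For $x\in T$, let $V_x$ consist of the vertices outside $T$ whose nearest point in $T$ is $x$. Label $hx\in V_x$ by $\lambda_{\lambda(x)}(h)$. This gives an admissible labeling of $F$. A chain of links from $z\in V_x$ to $T$ must come within distance $M$ of $x$ before it leaves $V_x$. Until then its links are also links for the translate of $\lambda_{\lambda(x)}$, so $z\in N_D(x)$. The links at a vertex are determined by its label, so changing labels outside $N_D(T)$ does not affect these clusters. This proves the claim.

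\smallskip
Let $\X$ be a suitable space. We may regard $F$ as a subgroup of the acting group, so that each free $F$-orbit is a copy of the tree. By Claim 1, some admissible labeling of a ball $N_\rho(1)$, $\rho\ge1$, uses every state. Put $E=2D+2\ell$.

We will choose open sets $U_1,U_2,\dots$ and, for each $u\in U_n$ with free orbit, a finite subtree of that orbit, called a \emph{piece of level $n$}. A \emph{chain} is a sequence of pieces in which consecutive terms are within distance $2E$. Suppose that the union of any chain of pieces of level less than $n$ has diameter at most $b_n$, where $b_1=0$. Put $m_n=\rho+b_n+2E$. Choose a nonempty open subset $U_n$ of the $n$'th basic open set of $\X$, so small that $h(U_n)\cap U_n=\varnothing$ for all $h\ne1$ of length at most $2m_n+b_n+4E$. The piece of level $n$ at $u$ is obtained from $N_\rho(u)$ by repeatedly adjoining $N_E(T')$ for every piece $T'$ of lower level within distance $E$ of the set built so far.

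This piece is a subtree of $N_{m_n}(u)$. Two pieces of level $n$ are therefore more than $b_n+4E$ apart, and cannot occur in one chain of pieces of level at most $n$. So we may continue with $b_{n+1}=2m_n+2b_n+4E$.

Let $\X_1$ be the invariant comeager set of points whose orbits are free and lie in $\bigcup_nU_n$. We label the sets $N_D(T)$, for pieces $T\subseteq\X_1$, by induction on level. The points of $N_D(T)$ which already have labels are those in the $D$-neighborhoods of the maximal pieces of lower level inside $T$. These neighborhoods lie in $T$ and are more than $2\ell$ apart. Extend to $T$ by Claim 1, and then to $N_D(T)$ by Claim 2. At level $1$, start with the labeling which uses every state. Each choice depends on finite data and can be made by a fixed rule. The result is a Borel labeling of $\X_1$ which is admissible on every orbit, has finite clusters, and uses each state on a nonmeager set.

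It remains to pass to open sets. Choose one representative of each right-translation class of pairs $t=(C_t,c_t)$, where $C_t\subseteq F$ is finite and nonempty and the fibers of $c_t\colon C_t\to\{1,\dots,r\}$ satisfy $\Sigma$ with witnesses $g_i$. Each cluster, with its $\kappa$-values, has the form $C_tx$ for a unique $t$ and a unique $x$. Let $Y_t$ be the Borel set of these points $x$, and let $O_t$ be an open set differing from $Y_t$ by a meager set. The sets $h(Y_t)$, $h\in C_t$, partition $\X_1$. Hence the open sets $h(O_t)$ are pairwise disjoint and have dense union. Put
\[A_k=\bigcup\{h(O_t):h\in C_t,\ c_t(h)=k\}.\]
These sets are nonempty, and they satisfy $\Sigma$ because each pair $t$ does.
\end{proof}

Two small examples compare this condition with the earlier ones. Let $T=\{0,2,3,4,6\}$ and $T'=\{0,2,3,4,5,7\}$. The system $\Sigma_2$ has variables $C_j$ ($j\in T$) and $C'_j$ ($j\in T'$), and consists of all congruences
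\[C_J\cup C'_{J'}\cong C_{J+n}\cup C'_{J'+n}\]
for which the indices make sense. Let $\Sigma_1$ be the corresponding system on the variables $C_j$ alone.

\begin{proposition}\label{examples}
The system $\Sigma_2$ has property DPS, but it is not satisfied nontrivially by finite subsets of a free group with connected union. The system $\Sigma_1$ is satisfied by nonempty finite subsets of a free group with strongly prime union, but it does not have property DPS.
\end{proposition}

\begin{proof}
Translates of $T$ and $T'$ tile $\Z$ in any order, with the next tile starting $5$ places after the start of a copy of $T$, or $6$ places after the start of a copy of $T'$. Let the state of an integer record the types of the last two tiles starting at or before it, and its distance from the start of the later one. The transition graph is strongly connected and has cycles of lengths $5$ and $6$, and clusters lie within tiles. So this is a primitive scheme for $\Sigma_2$.

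Now take finite subsets of a free group satisfying $\Sigma_2$ nontrivially. Applying (D2) to the three-term progressions in $T$ and $T'$ gives $C_j=\sigma^j(C_0)$ and $C'_j=\sigma'^j(C'_0)$ for some $\sigma$ and $\sigma'$. We may take $\sigma=\sigma'$. This is clear if one family is empty. Otherwise, (D2) gives an element $\theta$ carrying $C_j\cup C'_j$ to $C_{j+1}\cup C'_{j+1}$ for $j=2,3$. Fix a left-invariant ordering of the group. Two of these three unions have their largest elements in the same family, say the unprimed one. Then $\theta^k=\sigma^k$ for $k=1$ or $2$, so $\theta=\sigma$. It follows that $\theta(C'_2)=C'_3$, so $\theta=\sigma'$.

Suppose the union $P$ is connected. For each $x\in P$ we have $\sigma^kx\in P$ for some $k\ne0$. If $\sigma$ were not cyclically reduced, all of its nonzero powers would end in the same letter, and $P$ would be closed under left multiplication by that letter. Since $P$ is finite, $\sigma$ is cyclically reduced, and $\sigma x$ lies on the path from $x$ to $\sigma^2x$. Let $x$ be the first point of $P$ in some $\langle\sigma\rangle$-orbit. Then $x\in C_0\cup C'_0$, so $\sigma^2x\in P$, and hence $\sigma x\in P$. By the choice of $x$, we must have $\sigma x\in C_0\cup C'_0$. Now $\sigma^3x$ is in both $C_3\cup C'_3$ and $C_2\cup C'_2$, a contradiction.

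The singletons $\{\sigma^j\}$, $j\in T$, satisfy $\Sigma_1$. Their union has five elements and is not a single run, so it is strongly prime. Suppose that open sets with dense union satisfy $\Sigma_1$ in $Q$, and let $\sigma$ be the witness carrying $C_2$ to $C_3$. By Lemma \ref{cube} and (D2), $C_j=\sigma^j(C_0)$ on the comeager set $Q_0$ of points whose orbits are covered. If $x\in C_0\cap Q_0$ and $\sigma^5x\in C_j$, then $T+5-j$ is disjoint from $T$, which forces $j=0$. Thus $\sigma^5$ maps $C_0\cap Q_0$ into itself, contrary to mixing.
\end{proof}

\section{Undecidability}

It was suggested in \cite[\S8]{Dopen} that computations might be encoded in finite solutions. The obstacle is that each congruence has its own witness, whereas a tiling rule needs one map to witness many congruences at once. We will force such maps to exist, even when arbitrary isometries are allowed.

Let $\W$ be a finite set of Wang tiles, that is, unit squares with colored sides. One color is called \emph{blank}. A \emph{patch} is a placement of tiles on a nonempty subset of $\Z^2$ in which every nonblank side abuts a side of the same color.

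Fix a multiple $K$ of $8$ with $K\ge121/\eps$, where $\eps$ is as in Lemma \ref{almost}. The system $\Sigma(\W)$ has variables $A_{\tau,i,j}$ for $\tau\in\W$ and $0\le i,j<K$; we call $i$ the \emph{column} of the variable. The \emph{horizontal pairs} are the pairs $(A_{\tau,i,j},A_{\tau,i+1,j})$ with $i<K-1$, together with the pairs
\[\Bigl(\bigcup_{\mathrm{right}(\tau)=c}A_{\tau,K-1,j},\ \bigcup_{\mathrm{left}(\tau)=c}A_{\tau,0,j}\Bigr)\]
for each $j$ and each nonblank color $c$. Vertical pairs are defined in the same way, using the index $j$ and the top and bottom colors. For every set of horizontal pairs, and for every set of vertical pairs, $\Sigma(\W)$ says that the union of the first members is congruent to the union of the second members.

\begin{lemma}\label{patch}
If $\W$ has a finite patch, then finite subsets of $\Z$ satisfy $\Sigma(\W)$ nontrivially. If the patch is a square, their union can be taken to be an interval.
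\end{lemma}

\begin{proof}
Suppose the patch lies in $[0,w)^2$. When $\tau$ is placed at $(p,q)$, put $(Kp+i)+Kw(Kq+j)$ into $A_{\tau,i,j}$. The translations by $1$ and by $Kw$ witness the horizontal and vertical congruences.
\end{proof}

\begin{theorem}\label{rigid}
Suppose that finite subsets of $S^2$ satisfy $\Sigma(\W)$ nontrivially, with arbitrary isometries as witnesses. Then there are rotations $a$ and $b$ about a common axis such that, for all $i,j$ and all nonblank $c$,
\[a\Bigl(\bigcup_{\mathrm{right}(\tau)=c}A_{\tau,i,j}\Bigr)=\bigcup_{\mathrm{left}(\tau)=c}A_{\tau,i,j},\qquad
b\Bigl(\bigcup_{\mathrm{top}(\tau)=c}A_{\tau,i,j}\Bigr)=\bigcup_{\mathrm{bottom}(\tau)=c}A_{\tau,i,j}.\]
The same holds for open subsets, with equality up to nowhere dense sets.
\end{theorem}

\begin{proof}
If $W$ is a union of variables, let $W_s$ be the result of shifting it by $s$ columns. Let $H$ be the group generated by the witnesses for the following congruences and their vertical analogues:
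\begin{itemize}
\item[(i)] those which use all but at most two of the horizontal pairs;
\item[(ii)] the congruences $W\cong W_1$, where $W$ is the union of at least $K-120$ consecutive columns, not including the last column, with at most two variables omitted.
\end{itemize}

\claim1 The group $H$ preserves a line.

By (D1) we may assume here that the sets are finite. The size of $A_{\tau,i,j}$ depends only on $\tau$. So the union $P$ of all the sets has $K^2\nu$ points, where $\nu=\sum_\tau|A_{\tau,0,0}|$. Each side of a congruence in (i) or (ii) omits at most $121K\nu\le\eps|P|$ points of $P$. By Lemma \ref{almost}, $H$ is small. If $W$ is the union of the first $K-120$ columns, then $W_0,\dots,W_{120}$ are distinct sets in one $H$-orbit. Hence $|H|>120$, which proves the claim.

\smallskip
Use coordinates $(w,z)\in\C\times\R$ in which this line is $w=0$. Each element of $H$ has the form $(w,z)\mapsto(tw,\pm z)$ or $(w,z)\mapsto(t\bar w,\pm z)$ with $|t|=1$. Call the elements of the first form \emph{direct}; they make up a subgroup of index at most two. For $n,m\ge0$ consider the moment
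\[v(X)=v_{n,m}(X)=\int_Xw^nz^m,\]
taken with respect to counting measure in the finite case and area in the open case. Its absolute value is $H$-invariant. The functions $w^nz^m$ and their conjugates span the polynomials on $S^2$, so the moments determine $X$ up to a null set.

Let $(X_k,Y_k)$ list the horizontal pairs. By (i) and Lemma \ref{quad}, the quadratic forms $|\sum y_kv(X_k)|^2$ and $|\sum y_kv(Y_k)|^2$ in the real variables $y_k$ are equal. So there is a real-linear isometry $\alpha=\alpha_{n,m}$ of $\C$ such that
\begin{equation}\label{alpha}
\alpha\,v(X_k)=v(Y_k)\quad\text{for all }k.
\end{equation}
An even power of $\alpha$ is multiplication by a complex number of modulus one, and we identify it with that number. Call $(n,m)$ \emph{active} if $v_{n,m}$ is nonzero on some variable. By \eqref{alpha}, it is then nonzero on a variable in column $0$.

\claim2 There is $t$ with $|t|=1$ such that $t^n=\alpha_{n,m}^8$ for all active $(n,m)$.

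First take just two active indices, with moments $v$ and $v'$. Regard these as nonzero linear forms on the real vector space whose basis is the set of variables in the first $K-4$ columns. Their product is a nonzero quadratic form. By Lemma \ref{quad}, there is a union $W$ of all but at most two of those variables with $v(W)v'(W)\ne0$. By (ii), there are elements of $H$ carrying $W_0$ to $W_2$ and $W_2$ to $W_4$. One of them, or else their product, is direct. So a map $(w,z)\mapsto(t_0w,\pm z)$ carries some $W_s$ to $W_{s+e}$, where $e$ is $2$ or $4$. Then
\[\alpha^ev(W_s)=\pm t_0^n\,v(W_s),\qquad v(W_s)=\alpha^sv(W)\ne0,\]
and hence $\alpha^8=(t_0^{8/e})^n$. The same computation, with the same $t_0$ and $e$, applies to $v'$.

Thus any two of the required equations have a common solution. Those with $n=0$ are trivial. For finitely many of the others, all solutions lie in one coset of a finite group of roots of unity, and the equations become congruences on an integer exponent. Pairwise compatible congruences have a common solution, by the Chinese remainder theorem. Compactness of the circle now proves the claim.

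\smallskip
Let $a$ be the rotation $(w,z)\mapsto(t^{K/8}w,z)$. Then $v(a(X))=\alpha^Kv(X)$ for every union $X$ of variables and every moment, active or not. By \eqref{alpha},
\[\sum_{\mathrm{right}(\tau)=c}\alpha^Kv(A_{\tau,i,j})=\alpha^{i+1}\!\!\sum_{\mathrm{right}(\tau)=c}\!\!v(A_{\tau,K-1,j})=\alpha^i\!\!\sum_{\mathrm{left}(\tau)=c}\!\!v(A_{\tau,0,j})=\sum_{\mathrm{left}(\tau)=c}v(A_{\tau,i,j}).\]
So the two sides of the equation for $a$ have the same moments. In the finite case they are equal. In the open case they differ by a null set, so they have the same closure and differ by a nowhere dense set. The vertical pairs give $b$ in the same way, with the same axis.
\end{proof}

\begin{theorem}\label{undec}
Let $\mathcal P$ be a set of systems. Suppose that $\mathcal P$ contains every system satisfying the hypothesis of Theorem \ref{old}, and that every system in $\mathcal P$ is satisfied nontrivially by open subsets of $S^2$ using arbitrary isometries. Then $\mathcal P$ is not recursive. In particular, all twelve satisfiability properties are undecidable, whether the sets are required to be all nonempty or merely not all empty.
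\end{theorem}

\begin{proof}
We use two known facts. It is undecidable whether a finite set $\U$ of Wang tiles tiles some rectangle so that the whole boundary is white \cite[\S3]{Yang}. Also, there is a finite set $\mathcal A$ of Wang tiles which tiles the plane but has no doubly periodic tiling \cite{Berger}.

Given $\U$, let a \emph{decoration} of a cell consist of a tile of $\U$, a tile of $\mathcal A$, a mark $+$, $0$, or $-$, and a set of sides declared blank, subject to these rules:
\begin{itemize}
\item A blank side is white in the $\U$-tile.
\item A cell with blank left or top side is not marked $-$, and one with blank right or bottom side is not marked $+$.
\item A cell marked $0$ has its left side blank if and only if its bottom side is blank.
\end{itemize}
Two decorations may meet along a nonblank side if their $\U$-tiles and $\mathcal A$-tiles match, they agree as to which of the two perpendicular sides are blank, and their marks, read from left to right or from top to bottom, are $(+,+)$, $(+,0)$, $(0,-)$, or $(-,-)$. A tile of $\W$ is a decoration together with a permitted neighbor across each nonblank side. The color of that side is the ordered pair of decorations meeting there.

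Form $\Sigma^+$ from $\Sigma(\W)$ by adding one variable $A_*$ and the congruence $A_*\cong\bigcup_\tau A_{\tau,0,0}$.

Suppose that $\U$ tiles a rectangle with white boundary. By repetition it tiles a square. Superimpose part of an $\mathcal A$-tiling and declare the boundary blank. Mark the rising diagonal $0$, the cells above it $+$, and those below it $-$. This is a square patch. Let $F$ be free on $\sigma$ and $\rho$, use Lemma \ref{patch} to satisfy $\Sigma(\W)$ on an interval of $\langle\sigma\rangle$, and put $A_*=\rho(\bigcup_\tau A_{\tau,0,0})$. The union of all the sets is connected. It has a run of size one for each generator, so it is prime.

Conversely, suppose that open subsets of $S^2$ satisfy $\Sigma^+$ nontrivially. By (D1), so do finite subsets. Take $a$ and $b$ from Theorem \ref{rigid}, and a point $x$ in some $A_{\tau,0,0}$. Placing $\tau$ at $(p,q)$ whenever $a^pb^qx\in A_{\tau,0,0}$ gives a patch. If a row contains infinitely many tiles, then some positive power of $a$ fixes $x$, so the whole patch is horizontally periodic. The same applies to columns.

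Consider a component of the patch under adjacency across nonblank sides. By the rule about perpendicular sides, it is a product $J_1\times J_2$ of intervals. By the remark on periodicity, each interval is finite or is all of $\Z$. They cannot both be $\Z$, because $\mathcal A$ has no doubly periodic tiling. Suppose that $J_1=\Z$ and $J_2$ is finite. Each column then contains a $0$. If $(p,q)$ is marked $0$ and is not in the bottom row, then $(p-1,q-1)$ is below a $+$ and to the left of a $-$, so it is marked $0$ too. Continuing, we reach a $0$ in the bottom row. Its left side is blank, which is impossible. The case where $J_1$ is finite and $J_2=\Z$ is symmetric. So the component is a finite rectangle, and $\U$ tiles it with white boundary.

Now consider the finitely many systems obtained from $\Sigma^+$ by deleting a proper subset of the variables, that is, by setting them equal to $\varnothing$. We have shown that $\U$ tiles a rectangle with white boundary if and only if one of these systems is in $\mathcal P$. So $\mathcal P$ is not recursive.
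\end{proof}

In particular, the search for a scheme in Theorem \ref{criterion} cannot be replaced by a test which always terminates.

\section{Congruent unions on the sphere}

The system $\UNC_r$ says that $A_L\cong A_R$ whenever $|L|=|R|$, and $\CP_r$ is the part of it with $|L|=|R|=2$. Dissections of the sphere satisfying $\UNC_r$ for $r\le5$ are given in \cite[\S3]{Dopen}, where both $\UNC_6$ and $\CP_6$ are left open.

\begin{theorem}\label{sphere}
Allow arbitrary isometries of $S^2$ as witnesses.
\begin{itemize}
\item[(a)] $\UNC_r$ is satisfied nontrivially by open sets if and only if $r\le5$.
\item[(b)] $\CP_r$ is satisfied by nonempty open sets with dense union if $r\le6$, and is not satisfied nontrivially by open sets if $r\ge20$.
\end{itemize}
\end{theorem}

For $\CP_6$, project a regular dodecahedron onto the sphere and let each $A_i$ be a pair of opposite open faces. The group $I$ permutes the six face axes as $PSL_2(5)$ permutes the projective line, so it is doubly transitive on these sets.

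For the negative statements it is enough to treat $\UNC_6$ and $\CP_{20}$. By (D1) we may use finite sets, and these all have the same positive size. Write $P$ for their union. The union of two of the sets contains two nonparallel vectors, since three disjoint nonempty sets cannot lie in one antipodal pair. The difficulty is that the witnesses need not preserve $P$. To show that they generate a finite group, we use the method of changing the absolute value from Tits \cite{Tits}.

\begin{lemma}\label{place}
Suppose that nonempty finite sets satisfy $\CP_r$, where $r\ge4$. Let $\Gamma$ be an infinite group generated by finitely many isometries, each carrying a union of at least two of the sets onto another such union. Then there is an embedding $\iota$ into $\C$ of a field containing the coordinates of $P$ and the entries of $\Gamma$, for which the resulting action of $\Gamma$ on hyperbolic space $\HH$, through $O_3(\C)/\{\pm1\}\cong PSL_2(\C)$, has no fixed point. Moreover, there is an equivariant assignment of geodesics $\ell_x=\ell_{-x}$ to the points $x\in\Gamma P$ such that $\ell_x$ and $\ell_y$ have no common end unless $y=\pm x$.
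\end{lemma}

\begin{proof}
By Schur's theorem on finitely generated linear torsion groups, some element of $\Gamma$ has an eigenvalue $\lambda$ which is not a root of unity. Take a finitely generated field containing $\sqrt{-1}$, $\lambda$, the given coordinates and entries, and coordinates for the two isotropic lines in $x^\perp$ for each $x\in P$. By \cite[Lemma 4.1]{Tits}, this field embeds in a local field $k$ in which $|\lambda|\ne1$.

The group $O_3(k)/\{\pm1\}\cong PGL_2(k)$ acts with compact stabilizers on $\HH$ if $k=\C$, and on its Bruhat--Tits tree otherwise. So $\Gamma$ has no fixed point there. In both cases the boundary is the conic of isotropic lines. Let $\ell_x$ join the two isotropic lines in $x^\perp$. For $y\ne\pm x$ the vector $x\times y$ is not isotropic, so $\ell_x$ and $\ell_y$ have no common end.

It remains to exclude the tree. Let $S_i$ be the set of points within distance $t$ of all the lines $\ell_x$, $x\in A_i$, where $t\ge0$ is least such that $S_1$ meets $S_2$. The sets $S_{ij}=S_i\cap S_j$ are isometric to each other, since we may include the entries of witnesses for $\CP_r$ in the field. Finitely many pairwise intersecting subtrees have a common point $o$. We show that the $S_{ij}$ are all the same compact segment; its midpoint is then fixed by $\Gamma$, a contradiction.

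If $t>0$, each $S_{ij}$ is $\{o\}$, because the midpoint of two of its points would be at distance less than $t$ from all the relevant lines. If $t=0$, the $S_i$ are intervals and the $S_{ij}$ are compact segments of a common length $L$. We may assume $L>0$. If $S_{ij}\ne S_{ik}$, these two segments meet only in $o$. Otherwise $S_j$ and $S_k$ would separate at both ends of the overlap, and $S_{jk}$ would be shorter than $L$. So, if the segments are not all equal, we may assume that $S_{12},S_{13},S_{23}$ are the legs of a tripod with center $o$. For $i=1,2,3$, the segment $S_{i4}$ overlaps one of the two legs lying in $S_i$ in more than a point, and hence equals it. Thus $S_4$ contains exactly one of any two of the three legs, which is impossible.
\end{proof}

In the situation of the lemma, put $f_x(q)=\sinh^2d(q,\ell_x)$. In the hyperboloid model this is $|\pi q|^2$ for a projection $\pi$ onto a Euclidean plane, so its second derivative along a geodesic is $2|\pi q'|^2+2|\pi q|^2$. Hence $f_x$ is smooth and convex, and strictly convex along every geodesic except $\ell_x$. Geodesics with no common end diverge. Therefore, if a finite set $X$ contains two nonparallel vectors, each of the functions $\max_{x\in X}f_x$ and $\sum_{x\in X}f_x$ has a unique minimum point.

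\begin{proof}[Proof of Theorem \ref{sphere}(a)]
Suppose that finite sets satisfy $\UNC_6$. Let $\Gamma_0$ be generated by the witnesses for unions of four or five sets, and let $\Gamma$ be generated by these and the witnesses for unions of three sets.

\claim1 Let $u_1,\dots,u_6\in\R^d$, and suppose that $|\sum_{i\in J}u_i|$ depends only on $|J|$ when $|J|\ge4$. If $d\le4$, the $u_i$ are all equal. If $d=5$, they are all equal or their sum is zero.

By Lemma \ref{quad}, the form $|\sum y_iu_i|^2$ is invariant under permutations of the $y_i$. So the $u_i$ have equal lengths, and they either coincide or are the vertices of a regular $5$-simplex. This proves the claim.

\claim2 The group $\Gamma$ is finite.

Suppose first that $\Gamma_0$ is infinite, and apply Lemma \ref{place} to it. By Helly's theorem in dimension three, the minimum value of $\max_{x\in P}f_x$ is unchanged when $P$ is replaced by a suitable subset of at most four points. It is therefore unchanged for some union of four sets and some union of five, and hence for all of them. By uniqueness, all these unions have the same minimum point as $P$. This point is fixed by $\Gamma_0$, a contradiction.

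Now suppose that $\Gamma$ is infinite, and apply the lemma to $\Gamma$. The finite group $\Gamma_0$ has a nonempty, totally geodesic set of fixed points. Choose $o$ minimizing $\sum_{x\in P}f_x$ on this set, and let $u_i$ be the gradient of $\sum_{x\in A_i}f_x$ at $o$. By Claim 1, the $u_i$ are all the same vector $u$. Each generator of $\Gamma_0$ fixes $4u$ or $5u$, so $u$ is tangent to the fixed set. The choice of $o$ now gives $6u=0$. Thus $o$ is the minimum point of $\sum_{x\in X}f_x$ for every union $X$ of at least two sets. So $\Gamma$ fixes $o$, and this contradiction proves the claim.

\smallskip
Fix $x\in P$, and let $a_i$ be the indicator function of $\{g\in\Gamma:gx\in A_i\}$. Put $a_J=\sum_{i\in J}a_i$ and $p=\sum_ia_i$. Let $\phi$ be any equivariant linear map from the left regular representation to a real irreducible representation. Claim 1 applies to the vectors $\phi(a_i)$. If they are all equal, the generators of $\Gamma$ fix them; otherwise $\phi(p)=0$. In both cases $\phi(p)$ is invariant. Hence $p$ is invariant, and so $p=1$. Taking complements, we see that $a_J$ is a left translate of $a_{J'}$ whenever $|J|=|J'|$.

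Claim 1 also shows that the nonzero function $a_i-1/6$ has components only in representations of dimension $5$. So $\Gamma$ is $I$ or $I\times\{\pm1\}$, and the support of $a_i$ has ten elements in each coset of $I$. The $5$-dimensional character of $I$ has value $-1$ on the twenty elements $s$ of order three, so the sum of these elements acts as $-4$. Therefore
\[\sum_sa_i(sg)=\tfrac{20}6-4\bigl(a_i(g)-\tfrac16\bigr)=4-4a_i(g).\]
It follows that no two elements of the support differ by an element of order three. Every other element of $I$ fixes one of the six axes. So, within a coset of $I$, any two elements of the support agree on some axis. By the case $q=5$ of the theorem of Long, Plaza, Sin, and Xiang \cite{LPSX}, a family of ten elements of $PSL_2(5)$ with this property has the form $\{g:g(c)=d\}$ for some axes $c$ and $d$.

By double transitivity, a set $\{g:g(c)\in E\}$ in a coset of $I$, with $E$ a nonempty proper set of axes, determines both $c$ and $E$. Left translation keeps $c$ and moves $E$, and it may interchange the two cosets. Since the $a_i$ are translates of each other, at most two axes $c$ occur altogether. In one coset the six supports are disjoint, so any two of them have the same $c$ or the same $d$. Hence all have the same $c$ or all have the same $d$, and the latter would need six values of $c$. Each coset $\pm I$ therefore gives a bijection $d^\pm$ from $\{1,\dots,6\}$ to the axes. (If $\Gamma=I$, put $d^-=d^+$.) Whenever $|J|=|J'|$, some element of $I$ carries the unordered pair $\{d^+(J),d^-(J)\}$ to $\{d^+(J'),d^-(J')\}$.

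Let $\pi=(d^+)^{-1}d^-$. Then $|J\cap\pi(J)|$ depends only on $|J|$. Taking $|J|=1$, we find that $\pi$ is the identity or has no fixed point. In the second case the sum of $|J\cap\pi(J)|$ over the $15$ pairs $J$ is $6$, which is not a multiple of $15$. So $d^+=d^-$, and $I$ is transitive on the twenty triples of axes. The stabilizer of a triple then has order three. But an involution in $I$ fixes two axes and interchanges the others in pairs, so it preserves a triple. This is the final contradiction.
\end{proof}

Helly's theorem is not available for $\CP_r$. In its place we use the following lemma, at the cost of discarding some of the sets.

\begin{lemma}\label{equal}
Let $r\ge d+3$, and suppose that one of the following holds for all $i\ne j$:
\begin{itemize}
\item[(i)] $u_1,\dots,u_r\in\R^d$ and $|u_i+u_j|^2=c$;
\item[(ii)] $d=9$, the $u_i$ are positive semidefinite Hermitian $3\times3$ matrices, and $\det(u_i+u_j)=c>0$.
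\end{itemize}
Then all but at most $d$ of the $u_i$ are equal.
\end{lemma}

\begin{proof}
Put $e_i=|2u_i|^2-c$ in (i), and $e_i=c-\det(2u_i)$ in (ii). The triangle inequality, or Minkowski's determinant inequality, shows that if $e_i<0$ then all other $e_j$ are positive. Its equality case shows that $e_i=e_j=0$ implies $u_i=u_j$.

Both $|u+v|^2$ and $\det(u+v)$ are sums of terms which are affine in $u$ or affine in $v$. So if $\sum t_i=0$ and $\sum t_iu_i=0$, summing over all $i,j$ with weights $t_it_j$ gives $\sum t_i^2e_i=0$. Any $d+2$ points in a space of dimension $d$ have such a dependence, with at least two nonzero coefficients. Hence any $d+2$ nonnegative numbers $e_i$ include two zeros. It follows in turn that some $e_i$ is zero, that none is negative, and that at most $d$ are positive.
\end{proof}

\begin{lemma}\label{eight}
The witnesses for a nontrivial solution of $\CP_8$ by finite subsets of $S^2$ cannot all lie in one small group.
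\end{lemma}

\begin{proof}
Suppose they do. Replace the points by small disks, and split $L^2(S^2)$ orthogonally into invariant subspaces of dimension at most $5$, one of which is the constants. Let $u_i$ be the projection of the indicator of $A_i$ to one such subspace. By Lemma \ref{equal}, at least three of the $u_i$ have a common value $u$. Write $u_i=u+w_i$ and $w=\sum w_i$. For $i\ne j$ we have $|2u+w_i|=|2u+w_i+w_j|=|2u|$. So the $w_i$ are orthogonal, and $|w|^2=-4\langle u,w\rangle$. This gives $|w|\le4|u|$, and hence
\[\sum_{i\ne j}\langle u_i,u_j\rangle=56|u|^2+14\langle u,w\rangle\ge0.\]
For the constants the sum is positive. Adding over all the subspaces contradicts the disjointness of the sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}(b)]
Suppose that finite sets satisfy $\CP_{20}$. For a set $J$ of indices, let $\Gamma_J$ be generated by the finitely many isometries between unions of two of the sets $A_j$, $j\in J$. Let $\Gamma$ be this group for the full index set. By Lemma \ref{eight}, $\Gamma_J$ is not small when $|J|\ge8$.

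The unions $A_i\cup A_j$ span $\R^3$. Otherwise each spans a plane. If some $A_i$ spans a plane, then all of $P$ lies in it and $\Gamma$ is small. If each $A_i$ spans a line, we have twenty equiangular lines in $\R^3$, where there can be at most six.

Apply Lemma \ref{place} to $\Gamma$, and form the Hermitian matrices $H_i=\sum_{x\in A_i}\iota(x)\iota(x)^*$. The determinant of $H_i+H_j$ is positive and is the same for all $i\ne j$. By Lemma \ref{equal}, there is a set $J$ of eleven indices on which $H_j$ is constant, and hence positive definite. The group $\Gamma_J$ preserves this matrix, so it is bounded in $O_3(\C)$ and fixes a point $o\in\HH$.

Let $R$ be the largest distance from $o$ to a line $\ell_x$ with $x\in A_j\cup A_k$. This is the same for all distinct $j,k\in J$. For $j\in J$, let $u_j$ be the sum of the gradients at $o$ of the functions $f_x$ with $x\in A_j$ and $d(o,\ell_x)=R$. By Lemma \ref{equal}, $u_j$ has a constant value $u$ on a set $J'\subseteq J$ of eight indices. The group $\Gamma_{J'}$ fixes $u$. If $u\ne0$, this group acts by rotations about a geodesic, so it is abelian modulo $\pm1$ and hence small. Therefore $u=0$.

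Say that $X$ is \emph{centered} at $q$ if $q$ is the only point within distance $R$ of all the lines $\ell_x$, $x\in X$. Some $A_j$ with $j\in J'$ is centered at $o$. Indeed, if $R>0$, choose $A_j$ with a line at distance $R$; since $u_j=0$, the sum of $f_x$ over these farthest lines has a strict minimum at $o$. If $R=0$, choose $A_j$ with two distinct lines.

It follows that $A_j\cup A_k$ is centered at $o$ for $k\in J$, so every union of two sets is centered at some point. For $A_i\cup A_j$, with $i$ arbitrary, that point must be $o$. Hence all the lines $\ell_x$, $x\in P$, are within distance $R$ of $o$, and every union of two sets is centered at $o$. So $\Gamma$ fixes $o$, contrary to Lemma \ref{place}.
\end{proof}

\section{The implications between the properties}

Five implications are listed at the end of \cite[\S6]{Dopen} as possibly reversible. One of them involves the property nc (numerical consistency), which says that the variables can be given positive weights so that the two sides of each congruence have the same total weight.

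\begin{theorem}
The implication $\mathrm{FPS}\to\mathrm{OPS}$ is reversible. None of the implications $\mathrm{PFG}\to\mathrm{DPS}$, $\mathrm{DPS}\to\mathrm{DSF}$, $\mathrm{DSI}\to\mathrm{OSI}$, and $\mathrm{OSI}\to\mathrm{nc}$ is reversible.
\end{theorem}

\begin{proof}
The first statement is Corollary \ref{ops}. The system $\Sigma_2$ of Proposition \ref{examples} has DPS but not PFG. The system $\UNC_6$ has nc, with equal weights, but not OSI.

The system $A_1\cong A_3$, $A_1\cup A_2\cong A_1\cup A_3$ has DSF by \cite[Theorem 5.5]{Dopen}. Suppose it is satisfied in $Q$ by open sets with dense union, and let $\sigma$ carry $A_1\cup A_3$ to $A_1\cup A_2$. By Lemma \ref{cube} and (D2), on an invariant comeager set $\sigma$ carries $A_3$ to $A_1$ and $A_1$ to $A_2$, and hence $A_2$ to $A_3$. So $\sigma^3$ preserves each set there, contrary to mixing. Thus this system does not have DPS.

Finally, remove the middle cell from a $3\times3$ square, and let $\W$ consist of the remaining eight cells. Give each side shared by two of them its own color, and make the other sides blank. By Lemma \ref{patch}, $\Sigma(\W)$ has FFG and hence OSI. Suppose that it is satisfied by open subsets of $S^2$ with dense union, and take $a$ and $b$ from Theorem \ref{rigid}. By the Baire category theorem, some $\langle a,b\rangle$-orbit lies in the union and avoids the exceptional sets in that theorem. Take $x$ in this orbit, and label $(p,q)$ by the tile $\tau$ for which $a^pb^qx$ is in some $A_{\tau,i,j}$. This partitions $\Z^2$ into translates of the ring of eight cells. But a ring which covers the hole of another ring must overlap it. So $\Sigma(\W)$ does not have DSI.
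\end{proof}

\section{Open questions}

Theorem \ref{sphere} does not decide $\CP_r$ for $7\le r\le19$. We expect that six is the largest possible number of sets, but have not been able to prove this. Lemma \ref{eight} already needs eight sets, and twelve more are lost in the two applications of Lemma \ref{equal} that follow it.

By Theorem \ref{criterion}, the systems with property DPS form a recursively enumerable set. Is the same true of DSF and DSI? The construction in \cite[Theorem 5.5]{Dopen} depends on the fixed points of rotations, and it is not clear what a finite certificate for such a construction would be.

Finally, the number of congruences in $\Sigma(\W)$ grows with $\W$. Does satisfiability remain undecidable when the number of congruences is fixed and only the number of sets is allowed to vary?

\begin{thebibliography}{11}

\bibitem{Berger} R. Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

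\bibitem{BCG} S. Brandt, Y.-J. Chang, J. Greb\'ik, C. Grunau, V. Rozho\v n, and Z. Vidny\'anszky, \emph{Local problems on trees from the perspectives of distributed algorithms, finitary factors, and descriptive combinatorics}, arXiv:2106.02066.

\bibitem{Br} E. Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395.

\bibitem{Br2} E. Breuillard, \emph{Heights on $SL_2$ and free subgroups}, Geometry, Rigidity, and Group Actions, Univ. of Chicago Press, 2011, 455--493.

\bibitem{CMU} C. Conley, A. Marks, and S. Unger, \emph{Measurable realizations of abstract systems of congruences}, arXiv:1903.05135.

\bibitem{DBaire} R. Dougherty, \emph{Solutions to congruences using sets with the property of Baire}, arXiv:math/0001009.

\bibitem{Dopen} R. Dougherty, \emph{Open sets satisfying systems of congruences}, arXiv:math/0001010.

\bibitem{LPSX} L. Long, R. Plaza, P. Sin, and Q. Xiang, \emph{Characterization of intersecting families of maximum size in $PSL(2,q)$}, J. Combin. Theory Ser. A \textbf{157} (2018), 461--499.

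\bibitem{Rob} R. M. Robinson, \emph{On the decomposition of spheres}, Fund. Math. \textbf{34} (1947), 246--260.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Yang} J. Yang, \emph{Rectangular tileability and complementary tileability are undecidable}, European J. Combin. \textbf{41} (2014), 20--34.

\end{thebibliography}

\end{document}
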